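\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\h{\mathbb H}
\newcommand\s{\mathbb S}
\newcommand\Ascr{\mathscr A}
\newcommand\Bscr{\mathscr B}
\newcommand\Cscr{\mathscr C}
\newcommand\Fscr{\mathscr F}
\newcommand\Jscr{\mathscr J}
\newcommand\Pscr{\mathscr P}
\newcommand\ggot{\mathfrak g}
\newcommand\hgot{\mathfrak h}
\newcommand\igot{\mathfrak i}
\newcommand\Nil{\mathbf N}
\newcommand\wt{\widetilde}
\newcommand\dibar{\overline\partial}
\newcommand\CMC{\mathrm{CMC\text{-}1}}
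\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf\Large Proper CMC-1 surfaces in hyperbolic space\\ \smallskip with arbitrary families of complex structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We prove that the space of proper immersions of constant mean curvature $1$ ($\CMC$) of an open oriented surface $M$ into hyperbolic space $\h^3$ is a Serre fibration over the space of complex structures on $M$, and that it has the weak homotopy type of the space of all immersions $M\to\h^3$. We establish the corresponding results with jets and regular ends prescribed on a closed discrete set. They follow from a Runge theorem for families of $\CMC$ immersions in which the complex structure, the jets, and the ends all depend on a parameter.

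\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Bryant surface, proper immersion, regular end, family of Riemann surfaces, Runge approximation, parametric h-principle.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53A10, 53C42, 32E30, 32Q56, 57R42.
}
\end{quote}

\section{Introduction}\label{sec:intro}

\noindent We show that proper surfaces of constant mean curvature $1$ ($\CMC$) in hyperbolic $3$-space $\h^3$ can follow any deformation of their complex structure, and we determine the weak homotopy type of the space which they form (see Corollary \ref{co:imm}). Jets and ends can be prescribed as well. Our first main result is thus a parametric version of the interpolation theorem of Alarc\'on, Castro-Infantes, and Hidalgo \cite[Theorem 1.1]{ACH}.

Let $M$ be a connected open Riemann surface, let $\Lambda$ and $E$ be disjoint closed discrete subsets of $M$, and set $A=\Lambda\cup E$. Let $U=\bigcup_{q\in A}U_q$ be a union of pairwise disjoint discs, each with a holomorphic coordinate $z$ vanishing at $q$. We denote by $\Jscr$ the space of smooth complex structures on $M$ which induce the given orientation and agree with the given structure on $U$. We regard $\h^3$ as the set of positive Hermitian $2\times2$ matrices of determinant $1$, and attach to a conformal immersion $\psi$ into $\h^3$ the $1$-form $\xi_\psi=\partial\psi\,\psi^{-1}$. Two conformal $\CMC$ immersions $\psi$ and $\varphi$ have a {\em contact of order $k\ge1$} at $q\in A$ if
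\[
\xi_\psi-\xi_\varphi=O(z^k)\,dz\quad\text{and}\quad \dist(\psi(z),\varphi(z))\to0\qquad\text{as }z\to0.
\]
When both are defined at $q$, this means that their $k$-jets agree. Spaces of immersions and of complex structures carry the $\Cscr^\infty$ compact-open topology. A map is {\em almost proper} if the preimage of every compact set has compact connected components. Almost proper immersions into $\h^3$ are complete.

\begin{theorem}\label{th:main}
Let $\varphi:U\setminus E\to\h^3$ be a conformal $\CMC$ immersion with a complete regular end of finite total curvature at every point of $E$. There is a function $\nu:A\to[0,\infty)$, vanishing on $\Lambda$, such that the following holds for every map $k:A\to\{1,2,\ldots\}$ with $k\ge\nu$.

Let $\Bscr$ be the space of $\CMC$ immersions $M\setminus E\to\h^3$ which are conformal for some $J\in\Jscr$ and have a contact of order $k(q)$ with $\varphi$ at every $q\in A$. Let $\Bscr_*\subset\Bscr$ consist of the proper ones if $\varphi|_\Lambda$ is proper, and of the almost proper ones otherwise.
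\begin{enumerate}[label=\rm(\roman*)]
\item The map $\Bscr_*\to\Jscr$ assigning to an immersion its complex structure is a surjective Serre fibration.
\item For every $J\in\Jscr$ the inclusion of fibres $\Bscr_*(J)\hookrightarrow\Bscr(J)$ is a weak homotopy equivalence. Both fibres have the weak homotopy type of the space of continuous maps $(M,A)\to(SO(3),I)$.
\end{enumerate}
In particular, the path components of $\Bscr_*(J)$ are in bijection with $H^1(M,A;\Z_2)$.
\end{theorem}

The proof is completed in Section \ref{sec:end}. The theorem in \cite{ACH} provides one almost proper immersion with given jets on $\Lambda$ and regular ends of given odd multiplicities on $E$, those of multiplicity one being smooth. It follows from the surjectivity in (i), which also covers the even multiplicities and the embedded nonsmooth ends left open there (see Remark \ref{rem:ends}). The dichotomy in the definition of $\Bscr_*$ is forced, since $\Bscr$ contains no proper map unless $\varphi|_\Lambda$ is proper. For $A=\varnothing$ we obtain the following.

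\begin{corollary}\label{co:imm}
For every connected open oriented surface $M$, the inclusion of the space of proper $\CMC$ immersions $M\to\h^3$ into the space of all immersions is a weak homotopy equivalence. Two proper $\CMC$ immersions which are regularly homotopic can be joined by a path of proper $\CMC$ immersions, along any prescribed path between their complex structures.
\end{corollary}

The complex analytic theory of $\CMC$ surfaces, or {\em Bryant surfaces}, began with \cite{Br}, and that of their regular ends with Umehara and Yamada \cite{UY}. Alarc\'on and Forstneri\v c \cite{AF15} found proper examples with the complex structure of any bordered Riemann surface. After \cite{ACH}, Alarc\'on and Hidalgo \cite{AH} proved Runge and Mittag-Leffler theorems for holomorphic null curves in $SL_2(\C)$, and deduced that every open Riemann surface carries a proper conformal $\CMC$ immersion. These works construct one surface at a time, and the surface lifts to $SL_2(\C)$. Accordingly, the Runge theorem for Bryant surfaces in \cite[Corollary 1.3]{AH} is stated for simply connected compact sets, and the general case is left open there.

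Families have been studied for minimal surfaces in $\R^n$. With a fixed complex structure, parametric h-principles are due to Forstneri\v c and L\'arusson \cite{FL} for nonflat surfaces and to Alarc\'on and L\'arusson \cite{ALa} for complete nonflat ones, and Vrhovnik \cite{V} deformed any single nonflat surface to a proper one. Forstneri\v c \cite{F} developed Oka theory on families of open Riemann surfaces. Building on it, Alarc\'on and Forstneri\v c \cite{AF26} constructed families of proper minimal surfaces in $\R^3$ with prescribed complex structures, and asked whether approximation and an h-principle can be added. Our second main result gives both for Bryant surfaces.

We need two definitions. Let $P$ be a finite polyhedron and $J_p\in\Jscr$ $(p\in P)$ a continuous family. A continuous family of conformal $\CMC$ immersions $\varphi_p:U\setminus E\to\h^3$ is {\em uniformly regular} if, at every $q\in E$, the form $\xi_{\varphi_p}$ has a pole of an order $d(q)$ independent of $p$, and
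\begin{equation}\label{eq:regular}
\tr\varphi_p(z)\to\infty,\qquad \tr\varphi_p(z)=O(|z|^{-\nu(q)})\qquad\text{as }z\to0
\end{equation}
uniformly in $p$, for some $\nu(q)>0$. We put $d=\nu=0$ on $\Lambda$. Let
\[
\Nil=\{X\in\mathfrak{sl}_2(\C)\setminus\{0\}:\det X=0\}.
\]
A {\em formal family} is a continuous family $\xi_p$ of $\Nil$-valued forms on $M\setminus E$, of type $(1,0)$ for $J_p$, such that $z^{d(q)}(\xi_p-\xi_{\varphi_p})\to0$ at every $q\in A$, uniformly in $p$. A compact set $K\subset M$ is {\em Runge} if $M\setminus K$ has no relatively compact components.

\begin{theorem}\label{th:Runge}
Let $P$, $J_p$, $\varphi_p$, and $\xi_p$ be as above, let $k:A\to\{1,2,\ldots\}$ satisfy $k\ge\nu$, and let $Q\subset P$ be closed and $K\subset M$ be a Runge compact set; both may be empty. Let $\psi_p$ be a continuous family of $J_p$-conformal $\CMC$ immersions, defined on $O\setminus E$ for a neighbourhood $O$ of $K$ when $p\in P$ and on $M\setminus E$ when $p\in Q$. Assume that $\xi_{\psi_p}=\xi_p$ and that $\psi_p$ has a contact of order $k(q)$ with $\varphi_p$ at each $q\in A$ near which it is defined. Then for every $\varepsilon>0$ there is a continuous family of $J_p$-conformal $\CMC$ immersions $\wt\psi_p:M\setminus E\to\h^3$, $p\in P$, such that:
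\begin{enumerate}[label=\rm(\alph*)]
\item $\wt\psi_p$ has a contact of order $k(q)$ with $\varphi_p$ at every $q\in A$.
\item $\dist(\wt\psi_p,\psi_p)<\varepsilon$ on $K\setminus E$ for all $p$, and $\wt\psi_p=\psi_p$ for $p\in Q$.
\item $\xi_{\wt\psi_p}$ is homotopic to $\xi_p$ through formal families, by a homotopy fixed on $Q$.
\item $\wt\psi_p$ is almost proper for every $p\in P\setminus Q$. It is proper for every such $p$ if the map $P\times\Lambda\ni(p,q)\mapsto\varphi_p(q)$ is proper.
\end{enumerate}
\end{theorem}

The existence of the formal family is a necessary topological condition. No lift to $SL_2(\C)$ is assumed, and the given surfaces may be pieces of horospheres. When $P$ is a point, the theorem removes simple connectivity from \cite[Corollary 1.3]{AH}. We only treat finite polyhedra as parameter spaces, and we do not prove that the weak equivalences above are genuine homotopy equivalences.

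In Section \ref{sec:semi} we solve the period problem by means of sprays, in the manner of \cite{AF14,FL,ACH}. Our periods take values in $\h^3$ and not in $SL_2(\C)$, which is why no nondegeneracy condition is needed. The main step is Lemma \ref{lem:collar}. Its decomposition of a collar into arcs and discs comes from Alarc\'on and L\'opez \cite{ALo}. On the discs we use the transformation of Mart\'in, Umehara, and Yamada \cite{MUY} and a L\'opez--Ros deformation \cite{LR}; parametric L\'opez--Ros deformations appear in \cite{ALa,AF26}. Because of the monodromy, in our setting this deformation is defined only on one disc at a time. The new point is to glue it to the rest of the surface with estimates that do not depend on its size.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bryant's representation}
Write $\igot=\sqrt{-1}$, $G=SL_2(\C)$, and $\ggot=\mathfrak{sl}_2(\C)$. The adjoint action of $G$ is transitive on the cone $\Nil\cong SO(3)\times\R$, so $T_X\Nil=[\ggot,X]\ni X$. We fix a complete Riemannian metric on $\Nil$. For $x\in\h^3$, $g\in G$, and $X\in\ggot$ put $g\cdot x=gxg^*$ and $X\cdot x=Xx+xX^*\in T_x\h^3$. The first action is isometric, and $\tr x=2\cosh\dist(I,x)$. For $w$ in the unit sphere $\s^3\subset\C^2$ set
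\[
\hgot_w(x)=w^*xw\in(0,\tr x).
\]
The Busemann function $\log\hgot_w$ and the function $\log\tr$ are $1$-Lipschitz. If $w$ is an eigenvector for the larger eigenvalue of $x$, then $\hgot_w(x)\ge\frac12\tr x$.

A matrix $X_1+\igot X_2\in\ggot$, with $X_1,X_2$ Hermitian, lies in $\Nil$ exactly when $X_1,X_2$ are orthogonal and have the same nonzero length. Hence
\begin{equation}\label{eq:circle}
\h^3\times\Nil\ni(x,X)\longmapsto(x,X\cdot x)
\end{equation}
is a circle bundle over the space of nonzero tangent vectors of $\h^3$.

Bryant's theorem \cite{Br} says that the conformal $\CMC$ immersions are the maps of the local form $\psi=FF^*$, where the {\em lift} $F$ is a holomorphic immersion into $G$ with $\det dF=0$. (This fixes our sign convention for the mean curvature.) The lift is unique up to a right factor in $SU(2)$, and $\xi_\psi=dF\,F^{-1}$. Equivalently, they are the solutions of
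\begin{equation}\label{eq:ode}
d\psi=\xi\cdot\psi
\end{equation}
with $\xi$ a holomorphic $\Nil$-valued $1$-form. Two solutions of \eqref{eq:ode} with the same $\xi$ stay at constant distance.

\subsection{Families}
Until the end of Section \ref{sec:Runge} we fix $P$, $J_p$, $\varphi_p$, and $k$ as in Theorem \ref{th:Runge}, and $Q$ is any closed subset of $P$. Choose a meromorphic $1$-form $\vartheta$ on $M$ without zeros, whose poles are the points $q\in E$, with orders $d(q)$. Let $\vartheta_p$ be its $(1,0)$-part for $J_p$. This form has no zeros and equals $\vartheta$ on $U$. We have $\xi_{\varphi_p}=f^\varphi_p\vartheta$ with $f_p^\varphi:U\to\Nil$ holomorphic. Writing $\xi_p=f_p\vartheta_p$, we identify formal families with continuous maps $f:P\times M\to\Nil$ that agree with $f^\varphi$ on $P\times A$. Put $\kappa=k+d$.

A {\em domain} is a smoothly bounded Runge compact set, possibly disconnected, whose boundary misses $A$. An {\em admissible set} is a Runge compact set $S=K\cup\Gamma$, where $K$ is a finite union of disjoint piecewise smoothly bounded compact regions and $\Gamma$ is a finite union of disjoint smooth arcs, meeting $K$ only at endpoints and transversely; we require $A\cap S\subset\mathring K$.

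\begin{definition}
A formal family $f$ is {\em holomorphic near $K$} if, on a neighbourhood $O$ of $K$ independent of $p$, the form $\xi_p$ is $J_p$-holomorphic off $E$ and $f_p-f^\varphi_p=O(z^{\kappa(q)})$ at each $q\in A\cap O$. A {\em solution on $S$} is a pair $(f,\psi)$, where $f$ is holomorphic near $K$ and $\psi_p:S\setminus E\to\h^3$ is a continuous family which satisfies \eqref{eq:ode} on $K\setminus E$ and along $\Gamma$, with $\dist(\psi_p,\varphi_p)\to0$ at the points of $A\cap K$. A {\em deformation} is a homotopy of formal families. It is {\em $\varepsilon$-small on $S$} if its members are holomorphic near $K$, on a common neighbourhood, and are $\varepsilon$-close to the initial one on $S$.
\end{definition}

A homotopy given on a closed subset of $P\times M$ will be extended to a deformation by the homotopy extension theorem, keeping it stationary outside a small neighbourhood of the set where it moves. When we change a family along an arc attached to $K$, we leave it unchanged on a very short segment next to $K$, so that it remains holomorphic near $K$.

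For a compact set $S$, let $\Ascr(S)$ be the Banach algebra of continuous functions on $P\times S$ that are $J_p$-holomorphic on $\mathring S$ for each $p$. When $A\cap S\subset\mathring S$, let $\Ascr_0(S)$ be the ideal of those which are $O(z^{\kappa(q)})$ at each $q\in A\cap S$. The target is indicated when it is not $\C$.

\begin{lemma}\label{lem:local}
Let $V\subset U_q$ be a closed disc centred at $q\in A$, and let $f-f^\varphi\in\Ascr_0(V,\ggot)$. Equation \eqref{eq:ode} has a unique solution $\psi^f_p$ on $V\setminus E$ with $\dist(\psi_p^f,\varphi_p)\to0$ at $q$. This convergence is uniform in $p$. The map $f\mapsto\psi^f$ is continuous for the uniform distance on $P\times(V\setminus E)$, and the value of $\psi^f$ at a given point of $bV$ depends smoothly on $f$.
\end{lemma}

\begin{proof}
Let $F$ be a lift of $\varphi_p$ on the universal cover of $V\setminus\{q\}$, continuous in $p$. Since $|F|^2=|F^{-1}|^2=\tr\varphi_p$ and $k\ge\nu$, the Schwarz lemma shows that the coefficient of the form $\omega=F^{-1}(\xi_p-\xi_{\varphi_p})F$ is bounded by a constant times $\|f-f^\varphi\|_V$. The Picard series, with integrals taken along rays from $q$, gives a holomorphic solution of $dW=\omega W$ with $W=I+O(|z|^{k+1-\nu})$, depending analytically on $f$. If $F$ has monodromy $F\mapsto Fg$, $g\in SU(2)$, then $W\mapsto g^{-1}Wg$. So $\psi^f_p=FW(FW)^*$ is single valued. It solves \eqref{eq:ode}, and $\dist(\psi^f_p,\varphi_p)=\dist(WW^*,I)$. The assertions follow; uniqueness holds because two solutions stay at constant distance.
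\end{proof}

We also need the linear theory on families. Results of this kind are due to Forstneri\v c \cite{F}; we give the short proof of the form we use.

\begin{lemma}\label{lem:linear}
Let $L$ be a domain.
\begin{enumerate}[label=\rm(\alph*)]
\item The operators $\dibar_p:W^{1,4}(L)\to L^4_{0,1}(L)$ have bounded right inverses $R_p$ depending continuously on $p$ in the operator norm.
\item Let $S\subset\mathring L$ be a Runge compact set with $A\cap S\subset\mathring S$. Every $h\in\Ascr(S)$ is a uniform limit on $S$ of functions $H\in\Ascr(L)$ such that $H-h\in\Ascr_0(S)$ and $H_p=0$ whenever $h_p=0$.
\item Let $L=L_1\cup L_2$ with $L_1,L_2$ compact, $\overline{L_1\setminus L_2}\cap\overline{L_2\setminus L_1}=\varnothing$, and $A\cap L_2=\varnothing$. Every $h\in\Ascr(L_1\cap L_2)$ equals $h_1-h_2$ with $h_1\in\Ascr_0(L_1)$ and $h_2\in\Ascr(L_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
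(a) We identify the $(0,1)$-forms for different $p$ by projection. For one $p_0$ a right inverse $R$ is given by the Behnke--Stein Cauchy kernel. For $p$ near $p_0$ take $R(\dibar_pR)^{-1}$, and patch with a partition of unity on $P$. Recall that $W^{1,4}(L)\subset\Cscr(L)$.

(b) By Bishop's theorem \cite{Bi}, $h_{p_0}$ is approximated on $S$ by a $J_{p_0}$-holomorphic function $H$ on $M$. For $p$ near $p_0$ the function $H-R_p\dibar_pH$ is $J_p$-holomorphic and approximates $h_p$. Patch by a partition of unity, and multiply by $\min\{1,\|h_p\|_S/\varepsilon\}$ with $\varepsilon$ small. The same approximation, applied to monomials on small discs around the points of $A\cap S$, gives functions in $\Ascr(L)$ whose jets there form a basis for each $p$. A small linear combination of them corrects the jets.

(c) Let $\chi$ be a smooth function equal to $0$ near $\overline{L_1\setminus L_2}$ and to $1$ near $\overline{L_2\setminus L_1}$, and put $u_p=R_p(h_p\dibar_p\chi)$. Take $h_1=\chi h-u$ and $h_2=(\chi-1)h-u$, and subtract from both a function in $\Ascr(L)$ with the jets of $h_1$ on $A\cap L$.
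\end{proof}

\section{Semi-global approximation for families of CMC-1 immersions}\label{sec:semi}

\noindent We first make a formal family holomorphic, ignoring the periods. The next lemma is a variant with jet interpolation of a special case of \cite[Theorem 1.6]{F}.

\begin{lemma}\label{lem:Oka}
Let $S=K\cup\Gamma$ be an admissible set and $L$ a domain with $S\subset\mathring L$ and $A\cap L\subset K$. Let $f$ be a formal family which is holomorphic near $K$, and near $L$ for $p\in Q$. For every $\varepsilon>0$ there is a deformation of $f$, fixed on $Q$ and $\varepsilon$-small on $S$, to a family holomorphic near $L$. Near $K$ the latter equals $\Ad(c)f$, where $c$ is a holomorphic family of $G$-valued maps with $|c-I|<\varepsilon$ on $K$.
\end{lemma}

\begin{proof}
We work on a slightly larger domain $L^+$. By a small deformation, fixed on $Q$ and near $K$, we make $f_p$ smooth near $L^+$ and continuous in $p$ for the $\Cscr^\infty$ topology. (Where it is holomorphic this holds by elliptic regularity. Elsewhere, smooth it with partitions of unity and retract onto $\Nil$.) Since $\Nil$ is a cone, $\dibar_p(f_p\vartheta_p)/\vartheta_p$ takes values in $T_{f_p}\Nil=[\ggot,f_p]$. Choosing preimages of least norm, we write it as $[\beta_p,f_p]$, where $\beta_p$ is a smooth $\ggot$-valued $(0,1)$-form which vanishes near $K$ and for $p\in Q$. We claim that the equation
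\begin{equation}\label{eq:gauge}
\dibar_p\gamma=t\beta_p\gamma,\qquad (p,t)\in P\times[0,1],
\end{equation}
has a continuous family of solutions $\gamma_{p,t}\in W^{1,4}(L^+,G)$ which equals $I$ when $t=0$ or $p\in Q$.

For one $(p_0,t_0)$ there is a smooth solution $\gamma_0$, because holomorphic vector bundles on open Riemann surfaces are trivial \cite[Theorem 30.4]{Fo}; its determinant is holomorphic and can be made $1$. For nearby $(p,t)$ the form $b=\gamma_0^{-1}(t\beta_p\gamma_0-\dibar_p\gamma_0)$ is small. Solving $Y=R_p(b(I+Y))$ by a Neumann series, and dividing $\gamma_0(I+Y)$ by the square root of its determinant, gives local continuous families of solutions. Near $Q\times[0,1]$ we use $\gamma_0=I$.

Thus there are an open cover $P_1,\ldots,P_n$ of $P$ with $Q\subset P_1$, an integer $l$, and solutions $\gamma^{ij}$ on $P_i\times[\frac{j-1}l,\frac jl]$, with $\gamma^{1j}=I$ over $Q$. Take a subordinate partition of unity $\rho_i$ with $\rho_1=1$ on $Q$, and set $\tau_{ij}=(j-1+\rho_1+\cdots+\rho_i)/l$. Starting from $\gamma_{p,0}=I$, define successively, where $\rho_i(p)>0$,
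\[
\gamma_{p,t}=\gamma^{ij}_{p,t}\,(\gamma^{ij}_{p,\tau})^{-1}\gamma_{p,\tau},\qquad \tau=\tau_{i-1,j}(p)\le t\le\tau_{ij}(p).
\]
The factor $(\gamma^{ij}_{p,\tau})^{-1}\gamma_{p,\tau}$ is holomorphic, so this solves \eqref{eq:gauge} and proves the claim.

The maps $\gamma_{p,t}$ are holomorphic near $K$. For large $m$, the factors $\gamma_{p,jt/m}\gamma_{p,(j-1)t/m}^{-1}$, $1\le j\le m$, are close to $I$. So $\gamma$ is a product of exponentials of elements of $\Ascr(S,\ggot)$, for the parameter space $P\times[0,1]$, which vanish when $t=0$ or $p\in Q$. Approximating the exponents by Lemma \ref{lem:linear}(b), we get a holomorphic $G$-valued family $\hat\gamma_{p,t}$ on $L^+$. The family $c_{p,t}=\hat\gamma_{p,t}\gamma_{p,t}^{-1}$ is close to $I$ on $S$, is $I+O(z^\kappa)$ at $A\cap L$, and equals $I$ when $t=0$ or $p\in Q$. By \eqref{eq:gauge}, $\Ad(\gamma_{p,1}^{-1})f_p\vartheta_p$ is holomorphic. Hence $\Ad(c_{p,t})f_p$, cut off outside a neighbourhood of $L$, is the required deformation.
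\end{proof}

Let $(f,\psi)$ be a solution on a connected admissible set $S=K\cup\Gamma$, and fix a base point $x_0\in\mathring K\setminus A$. From now on, {\em all changes of $\psi$ preserve the values $\psi_p(x_0)$.} Choose small discs $V_q\subset\mathring K$ around the points $q\in A\cap S$, and paths $\lambda_1,\ldots,\lambda_m$ in $S\setminus A$ issuing from $x_0$: a set of loops which freely generates $\pi_1(S)$, and one path to a point of each $bV_q$. We take them in a spine of $S$, so that their union with the discs is a Runge set $\Sigma$, and each $\lambda_i$ runs exactly once through a small arc $I_i$ which the other paths and the discs avoid.

Consider a family $f'$ on $S$ with $f'_p\vartheta_p$ holomorphic on $\mathring S\setminus E$ and $f'-f^\varphi=O(z^\kappa)$ on $A\cap S$. Solve \eqref{eq:ode} for $f'_p$ along $\lambda_i$ with initial value $\psi_p(x_0)$. From the final value subtract, in global coordinates $\h^3\cong\R^3$, the point $\psi_p(x_0)$ if $\lambda_i$ is a loop, and the value of $\psi^{f'}_p$ from Lemma \ref{lem:local} otherwise. This defines the {\em period map}
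\[
\Pscr_p(f')\in\R^{3m}.
\]
It is smooth in $f'_p$, and its derivatives are continuous in $p$. Moreover, $\Pscr_p(f')=0$ if and only if the solution $\psi'_p$ with this initial value is single valued on $S\setminus E$ and asymptotic to $\varphi_p$ on $A\cap S$. In that case $\psi'$ is uniformly close to $\psi$ on $S\setminus E$ when $f'$ is close to $f$ on $S$.

\begin{lemma}\label{lem:periods}
Let $L$ be a domain with $S\subset\mathring L$ and $A\cap L\subset K$. There are $X_1,\ldots,X_n\in\Ascr_0(L,\ggot)$ such that, writing $\zeta X=\sum\zeta_iX_i$, the map
\[
\R^n\ni\zeta\longmapsto\Pscr_p\big(\Ad(e^{\zeta X})f\big)
\]
is a submersion at $0$ for every $p$. Consequently, for every $\varepsilon>0$ there is $\delta>0$ with the following property. If $f'$ is holomorphic near $K$ and $\delta$-close to $f$ on $S$, then $\Pscr(\Ad(e^{\zeta X})f')=0$ for a continuous map $\zeta:P\to\R^n$ with $|\zeta|<\varepsilon$ which vanishes wherever $\Pscr_p(f')=0$.
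\end{lemma}

\begin{proof}
Let $\chi_i\ge0$ be a function on $\Sigma$ supported in $I_i$, with integral $1$ in the parameter $t$ of $\lambda_i$. For $B\in\ggot$, the variation $\Ad(e^{s\chi_iB})f$ changes only the $i$-th period. Its derivative at $s=0$ is
\[
\int\chi_i(t)\,(T_t)_*\big([B,\xi_p(\lambda_i'(t))]\cdot\psi_p(\lambda_i(t))\big)\,dt,
\]
where $T_t$ is the isometry obtained by solving \eqref{eq:ode} from $\lambda_i(t)$ to the end of $\lambda_i$. Since \eqref{eq:circle} is a submersion, the vector multiplying $\chi_i(t)$ is a surjective real linear function of $B$. So is the integral, for all $p$, if the support of $\chi_i$ is short enough. Let $B$ run through a real basis of $\ggot$ and approximate the maps $\chi_iB\in\Ascr_0(\Sigma,\ggot)$ by Lemma \ref{lem:linear}(b). This gives the first assertion. The second is the implicit function theorem with parameters, applied on the orthogonal complement of the kernel of the derivative.
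\end{proof}

\begin{lemma}\label{lem:noncritical}
Let $(f,\psi)$ be a solution on a connected admissible set $S=K\cup\Gamma$, and let $L$ be a domain which deformation retracts onto $S\subset\mathring L$, with $A\cap L\subset K$. Assume that $f_p$ is holomorphic near $L$ for $p\in Q$. For every $\varepsilon>0$ there is a deformation, fixed on $Q$ and $\varepsilon$-small on $S$, to a solution $(f',\psi')$ on $L$ with $\dist(\psi',\psi)<\varepsilon$ on $S\setminus E$ and $\psi'=\psi$ over $Q$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Oka}, and then act by $\Ad(e^{t\zeta X})$, $t\in[0,1]$, with $\zeta$ and $X$ given by Lemma \ref{lem:periods} for a slightly larger domain. The periods vanish, and $S\setminus A$ carries the fundamental group of $L\setminus A$.
\end{proof}

To change the topology we use the following lemma.

\begin{lemma}\label{lem:arc}
Let $\gamma:[0,1]\to M\setminus A$ be a smooth arc, $f$ a formal family, and $x_p,y_p\in\h^3$ continuous in $p$. Assume that for $p\in Q$ the solution $c_p$ of \eqref{eq:ode} along $\gamma$ with $c_p(0)=x_p$ satisfies $c_p(1)=y_p$. Then $f|_\gamma$ is homotopic, relative to the endpoints and to $Q$, to a family for which this holds for all $p$.

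Suppose that $Q=\varnothing$, and let $w:P\times[0,1]\to\s^3$ and $\rho:P\to\R$ be continuous, with $\rho(p)<\min\{\hgot_{w(p,0)}(x_p),\hgot_{w(p,1)}(y_p)\}$. Then we can also ensure that $\hgot_{w(p,t)}(c_p(t))>\rho(p)$ for all $(p,t)$.
\end{lemma}

\begin{proof}
Interpolate by a cut-off function in $t$, in the coordinates $\h^3\cong\R^3$, between the solution starting at $x_p$ and the one ending at $y_p$. This gives $\Cscr^1$ paths $c_p$ from $x_p$ to $y_p$ whose velocity agrees with the nowhere vanishing field $V_p=\xi_p(\gamma')\cdot c_p$ on $Z=(P\times\{0,1\})\cup(Q\times[0,1])$. For the second assertion, act on $c_p(t)$ by $\exp(s(t)(2ww^*-I))$, which multiplies $\hgot_w$ by $e^{2s(t)}$. Here $s\ge0$ vanishes near $0$ and $1$ and is large where the inequality fails. Then smooth the result in $t$.

After a small homotopy of $V$ we have $V=c'$ near $Z$. We now use the relative, parametric, $\Cscr^0$-dense h-principle for immersions of an interval into $\R^3$ (see \cite[\S2.4]{Gr} or \cite[Chapters 17 and 18]{EM}). It gives regular paths $\wt c_p$, uniformly as close to $c_p$ as we wish, such that $(c,V)$ is homotopic to $(\wt c,\wt c\,')$ relative to $Z$ among nonzero tangent vectors. Lift this homotopy through the bundle \eqref{eq:circle}, relative to $Z$.
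\end{proof}

\begin{lemma}\label{lem:semiglobal}
Let $K\ne\varnothing$ be a domain and $L$ a connected domain with $K\subset\mathring L$. Let $(f,\psi)$ be a solution on $K$ which, over $Q$, is a solution on $L$. For every $\varepsilon>0$ there is a deformation, fixed on $Q$ and $\varepsilon$-small on $K$, to a solution $(f',\psi')$ on $L$ with $\dist(\psi',\psi)<\varepsilon$ on $K\setminus E$ and $\psi'=\psi$ over $Q$.
\end{lemma}

\begin{proof}
Let $q\in A\cap L\setminus K$. On a small disc around $q$ we can write $f_p=\Ad(e^{X_p})f^\varphi_p$ with a unique small $X_p$ taking values in the orthogonal complement of the centralizer of $f^\varphi_p(q)$ in $\ggot$. Then $X$ is continuous, $X_p(q)=0$, and for $p\in Q$ the map $X_p$ is holomorphic and $O(z^\kappa)$. By Tietze's theorem for Banach spaces, $X|_Q$ extends to a family $X'$ of class $\Ascr_0$ on the disc. Deform $X$ linearly to $X'$ near $q$. This makes $f$ holomorphic near a smaller disc $V_q$, on which Lemma \ref{lem:local} provides $\psi$.

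Let $V$ be the union of these discs. As $K\cup V$ is Runge, there is a finite union $\Gamma$ of disjoint arcs, with endpoints on $b(K\cup V)$, such that $S=K\cup V\cup\Gamma$ is admissible and $L$ is a regular neighbourhood of $S$. Lemma \ref{lem:arc} turns $f$ into a solution on $S$, and Lemma \ref{lem:noncritical} concludes the proof.
\end{proof}

\section{Pushing the boundary of a family towards infinity}\label{sec:push}

\noindent We begin with an elementary case of convex integration.

\begin{lemma}\label{lem:ci}
Let $\omega:P\to\Nil$ and $B:P\to\ggot$ be continuous, and let $\varepsilon>0$. There is a continuous family of paths $\alpha_p:[0,1]\to\Nil$ with $\alpha_p(0)=\omega_p$ such that the solution of $T'=\alpha_pT$, $T(0)=I$, satisfies $|T(t)-e^{tB_p}|<\varepsilon$ for all $t$ and $p$.
\end{lemma}

\begin{proof}
By irreducibility of the adjoint representation and compactness of $P$, there is a smooth loop $g:\R/\Z\to SU(2)$ with $g(0)=I$ such that the vectors $\omega_p(\theta)=\Ad(g(\theta))\omega_p$ span $\ggot$ for each $p$. Inverting their Gram operator gives continuous functions $h_p:\R/\Z\to\C$ with $\int h_p(\theta)\omega_p(\theta)\,d\theta=B_p$. For a constant $\rho>\max|h|$, the loop $\beta_p(\theta)=(h_p(\theta)+\rho e^{2\pi\igot n\theta})\,\omega_p(\theta)$ lies in $\Nil$, and its mean $B_p'$ tends to $B_p$ as $n\to\infty$. Fix a large $n$ and put $\alpha_p(t)=\beta_p(lt)$. By averaging, $T(t)\to e^{tB'_p}$ uniformly as $l\to\infty$. Finally, $\alpha_p(0)$ is a multiple of $\omega_p$ by a number with positive real part. We change this number to $1$ on a very short initial interval.
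\end{proof}

The following is the main technical lemma of the paper.

\begin{lemma}\label{lem:collar}
Let $K\subset\mathring L$ be connected domains such that $L\setminus\mathring K\cong bK\times[0,1]$ misses $A$. Let $(f,\psi)$ be a solution on $K$, let $w:P\times bK\to\s^3$ be continuous, and set
\[
m_p=\min_{x\in bK}\hgot_{w(p,x)}(\psi_p(x))>0.
\]
Let $\varepsilon,R>0$. After shrinking $L$ by an arbitrarily small amount, there are a deformation, $\varepsilon$-small on $K$, to a solution $(f',\psi')$ on $L$, and a map $w':P\times bL\to\s^3$, homotopic to $w$ across the collar, such that:
\begin{enumerate}[label=\rm(\alph*)]
\item $\dist(\psi',\psi)<\varepsilon$ on $K\setminus E$.
\item $\tr\psi'_p>m_p/2$ on $L\setminus\mathring K$.
\item $\hgot_{w'}(\psi')>R$ on $P\times bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R>\tr\psi$ on $P\times bK$. To simplify the notation we suppose that $bK$ is a single circle; in general all the circles are treated simultaneously. All objects below depend continuously on $p$, and all estimates are uniform in $p$.

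\smallskip
{\em Step 1: Radial arcs.} Divide $bK$ into arcs $\alpha_j$ from $x_j$ to $x_{j+1}$, where $j$ is a cyclic index, and let $\gamma_j=\{x_j\}\times[0,1]$. Put $w_j=w(p,x_j)$ and $\mathbf e=(1,0)^T$. Let $F_j$ be the lift of $\psi_p$ along $\alpha_j$ normalized by
\[
w_j^*F_j(x_j)=(r_j,0),\qquad r_j=\hgot_{w_j}(\psi_p(x_j))^{1/2}\ge m_p^{1/2}.
\]
For $s>0$ let $B_j=s(2w_jw_j^*-I)$, so that $e^{tB_j}=e^{st}w_jw_j^*+e^{-st}(I-w_jw_j^*)$. Call a unit vector $\wt w$ {\em close to $w_j$} if $|\wt w-w_j|\le\max_i|w_{i+1}-w_i|$. For such $\wt w$, as the mesh of the division tends to zero,
\[
\wt w^*F_j\mathbf e=r_j+o(1)\ \text{ on }\alpha_j,\qquad
\wt w^*e^{tB_i}F_j(x_i)\mathbf e=e^{st}(r_j+o(1))\ \text{ for }i=j,j+1,
\]
uniformly in $s>0$ and $t\in[0,1]$. Fix a fine division, and then a large $s$.

By Lemma \ref{lem:ci}, we can replace $f$ along each $\gamma_j$ by a family for which the solution of $dT=\xi T$, $T(x_j)=I$, approximates $e^{tB_j}$. The new family is homotopic to the old one relative to the initial point, since the other end is free. Apply Lemma \ref{lem:noncritical} to $K\cup\bigcup_j\gamma_j$ and a domain slightly larger than $L$. We obtain a solution on $L$, still denoted by $(f,\psi)$, whose normalized lifts satisfy, for all $\wt w$ close to $w_j$,
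\begin{equation}\label{eq:arcs}
|\wt w^*F_j\mathbf e|^2>m_p/2\ \text{ on }\gamma_j\cup\alpha_j\cup\gamma_{j+1},\qquad
|\wt w^*F_j\mathbf e|^2>R\ \text{ on }(\gamma_j\cup\gamma_{j+1})\cap bL.
\end{equation}
In particular, the holomorphic function $a_j=w_j^*F_j\mathbf e$ is not constant.

\smallskip
{\em Step 2: The discs.} For small $\rho>0$, let $N_\rho$ be the union of $K$ and the set of points $(x,t)$ of the collar with $t\le\rho$ or $\min_j\dist(x,x_j)\le\rho$. Set
\[
L_1=N_{2\rho},\quad L_2=\overline{L\setminus N_\rho},\quad C=L_1\cap L_2,\quad C'=N_{3\rho}\cap L_2,\quad D=\overline{L\setminus N_{3\rho}}.
\]
Each rectangle $\alpha_j\times[0,1]$ contains one component of each of $L_2$, $C$, $C'$, $D$. These components are closed discs, those of $C\subset C'$ being U-shaped, and $L_2=C'\cup D$. In each rectangle choose a radial segment $\sigma\subset C'$ from a point $y\in bC$ to a point of $bD$, with its interior outside $C\cup D$. The sets $C'$ and $C\cup\sigma\cup D$ are Runge. Fix $\rho$ so small that the first inequality in \eqref{eq:arcs} holds on $N_{3\rho}\cap(\alpha_j\times[0,1])$, and the second on the part of this set in $bL$. We now drop the index $j$ and argue on all the components at once.

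Let $g\in SU(2)$ have first column $w_j$, and put $\mathbf n=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\ell(v)=I+v\mathbf n$. Since $a\ne0$ near $C'$, we can write there
\begin{equation}\label{eq:Gauss}
F=g\,\ell(v)\begin{pmatrix}a&au\\0&1/a\end{pmatrix},\qquad
\xi=\Ad(g\ell(v))\,\eta_0,\qquad
\eta_0=\begin{pmatrix}da/a&a^2du\\dv&-da/a\end{pmatrix}.
\end{equation}
Conversely, let $\eta'$ be a holomorphic $\Nil$-valued form on $L_2$. The last formula, with $\eta'$ in place of $\eta_0$, determines functions $a'\ne0$, $u'$, $v'$ on $L_2$ which agree with $a,u,v$ at $y$. The first formula then gives a map $F':L_2\to G$ with
\begin{equation}\label{eq:height}
dF'F'^{-1}=\Ad(g\ell(v'))\,\eta',\qquad \hgot_{w_j}(F'F'^*)=|a'|^2(1+|u'|^2).
\end{equation}

There are families $c\in\Ascr(C',G)$, arbitrarily close to $I$, such that $\eta=\Ad(c)\eta_0$ extends to a holomorphic $\Nil$-valued form on $L_2$. Indeed, extend $v\Ad(g)\mathbf n$ from a neighbourhood of $C'$ to a continuous $\ggot$-valued family $X_0$ supported away from $A$. Apply Lemma \ref{lem:Oka} to $\Ad(e^{-X_0})f$ on the union of $C'$ and small discs around the points of $A\cap L$, and conjugate by $g^{-1}$.

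\smallskip
{\em Step 3: Gluing.} Let $c$ and $\eta$ be as above, and let $h\in\Ascr(L_2)$. Write $v_\eta$ for the function $v'$ determined by $\eta'=\eta$. To $Z\in\Ascr(L_2,\ggot)$ we associate
\[
\wt Z=\Ad(g\ell(v_\eta))^{-1}Z,\qquad Y=\wt Z-b\,\mathbf n,
\]
where the function $b$ solves the linear equation $db=[\wt Z,\eta]_{21}-2b\,\eta_{11}$, $b(y)=0$. Since $[\mathbf n,\eta]_{21}=2\eta_{11}$, we have
\begin{equation}\label{eq:b}
db=[Y,\eta]_{21}.
\end{equation}
From now on we take
\[
\eta'=\Ad(\Delta e^Y)\eta,\qquad \Delta=\diag(e^{h/2},e^{-h/2}).
\]
On $C$ we then have $dF'F'^{-1}=\Ad(\Theta)\xi$, where
\[
\Theta=g\,\ell(v')\,\Delta\,e^Yc\,\ell(-v)\,g^{-1}.
\]
Each component of $C$ is a disc containing its point $y$. Therefore $\Theta$ is a smooth function, between Banach spaces, {\em of the restrictions of $Z$, $c$, and $h$ to $C$ alone}. If $c=I$ and $h=0$ on $C$, then \eqref{eq:b} gives $v'=v+b+O(\|Z\|^2)$ there, and so
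\[
\Theta=I+\Ad(g\ell(v))(b\,\mathbf n+Y)+O(\|Z\|^2)=I+Z+O(\|Z\|^2).
\]

Let $\Pscr$ be the period map of the solution $(f,\psi)$ on $K$. We look for $X\in\Ascr_0(L_1,\ggot)$ and $Z\in\Ascr(L_2,\ggot)$ such that
\begin{equation}\label{eq:glue}
X|_C-\log\Theta=0,\qquad \Pscr(\Ad(e^X)f)=0.
\end{equation}
For $c=I$ and $h=0$ on $C$, the pair $(0,0)$ is a solution, and the linearization there is
\[
(X,Z)\longmapsto\big((X-Z)|_C,\ d\Pscr[X,f]\big)\in\Ascr(C,\ggot)\times\Cscr(P,\R^{3m}).
\]
This operator is surjective. The first component is onto by Lemma \ref{lem:linear}(c). The pairs $X=Z=\sum\zeta_i(p)X_i$, with $X_i$ from Lemma \ref{lem:periods}, lie in the kernel of the first component and give all values of the second.

By Graves' theorem \cite{Gra}, a zero of a $\Cscr^1$ map between Banach spaces at which the derivative is surjective persists under $\Cscr^1$-small perturbations. Hence:
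\begin{itemize}
\item[$(*)$] For every $\varepsilon_1>0$ there is $\delta\in(0,\varepsilon_1)$ such that \eqref{eq:glue} has a solution with $\|X\|_{L_1},\|Z\|_{L_2}<\varepsilon_1$ whenever $|c-I|<\delta$ and $|h|<\delta$ on $C$.
\end{itemize}
The number $\delta$ does not depend on the behaviour of $\eta$ and $h$ outside $C$.

Given such a solution, the forms $\Ad(e^X)\xi$ on $L_1$ and $dF'F'^{-1}$ on $L_2$ agree on $C$. They define a family $f'$ on $L$, holomorphic in the interior, with vanishing periods. Let $\psi'$ be the corresponding solution of \eqref{eq:ode} on $L\setminus E$. For small $\varepsilon_1$ it is close to $\psi$ on $L_1\setminus E$, and
\begin{equation}\label{eq:const}
\dist(\psi',F'F'^*)=\dist(\psi'(y),\psi(y))\quad\text{on }L_2.
\end{equation}

\smallskip
{\em Step 4: The choice of $c$ and $h$.} Since $\Delta$ is diagonal,
\[
\frac{da'}{a'}=(\Ad(e^Y)\eta)_{11},\qquad du'=e^h\mu',\quad\text{where }\ \mu'=\frac{(\Ad(e^Y)\eta)_{12}}{a'^2}.
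\]
Thus $a'$ and $\mu'$ depend on $\eta$ and $Z$ but not on $h$. On $C'$ they are close to $a$ and $du$ when $c-I$ and $Z$ are small there.

Parametrize $\sigma$ by $t\in[0,1]$ and write $du=\mu_p(t)\,dt$ along it. No $\mu_p$ vanishes identically. Otherwise $du=0$ by the identity principle, and $\det\eta_0=0$ would make $a$ constant. By compactness, for a large integer $n$ none of the functions
\[
\chi_p(t)=t(1-t)\max\{\Re(e^{\igot nt}\mu_p(t)),0\}
\]
vanishes identically. Hence there are $c_0,\varepsilon_0>0$ such that
\begin{equation}\label{eq:positive}
\Re\int_\sigma\chi_pe^{\igot nt}\mu'\ge c_0\qquad\text{whenever }\ |\mu'/dt-\mu_p|<\varepsilon_0\ \text{ on }\sigma.
\end{equation}

We make the remaining choices in the following order. First choose $\varepsilon_1<1$ so small that the bounds $\|X\|_{L_1},\|Z\|_{L_2},\|c-I\|_{C'}<\varepsilon_1$ imply the hypothesis of \eqref{eq:positive} and condition (a), and make the distance \eqref{eq:const} less than $1$. By \eqref{eq:arcs}, \eqref{eq:height}, and \eqref{eq:const}, we can also arrange that they imply
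\begin{equation}\label{eq:gap}
\tr\psi'_p>m_p/2\ \text{ on }N_{3\rho}\setminus\mathring K,\qquad \hgot_{w_j}(\psi'_p)>R\ \text{ on }C'\cap bL,
\end{equation}
and that $\hgot_{\wt w}(\psi'_p)>R$ on $L_1\cap bL\cap(\alpha_j\times[0,1])$ for all $\wt w$ close to $w_j$. None of this involves $h$.

Next take $\delta$ from $(*)$, and fix $c$ with $\|c-I\|_{C'}<\delta$. This fixes $\eta$. For all $Z$ with $\|Z\|_{L_2}<1$, the quantities $Y$, $\log a'$, and $\mu'$ are now bounded on $L_2$ by a constant depending on $\eta$ but not on $h$.

Finally, for $T>0$ consider the element of $\Ascr(C\cup\sigma\cup D)$ which equals
\[
0\ \text{ on }C,\qquad \log(1+T\chi_p(t))+\igot nt\ \text{ on }\sigma,\qquad \igot n\ \text{ on }D.
\]
Let $h\in\Ascr(L_2)$ be a close approximation of it, given by Lemma \ref{lem:linear}(b). In particular $|h|<\delta$ on $C$ and $|e^h|<2$ on $D$. Solve \eqref{eq:glue} by $(*)$. Integrating $du'=e^h\mu'$ along $\sigma$ and then inside $D$, we get from \eqref{eq:positive} that $|u'|\ge c_0T-c_1$ on $D$, with $c_1$ independent of $T$. As $|a'|$ is bounded below independently of $T$, formulas \eqref{eq:height} and \eqref{eq:const} show that $\hgot_{w_j}(\psi')>R$ on $D$ if $T$ is large. Since $R>m_p$, this and \eqref{eq:gap} give (b).

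Define $w'=w_j$ on the arc of $L_2\cap bL$ in the $j$-th rectangle. On the short arc of $bL$ between two consecutive such arcs, let $w'$ run along the geodesic from $w_j$ to $w_{j+1}$. Then (c) holds, and $w'$ is homotopic to $w$ because the division is fine.

The homotopy $\Ad(e^{tX})f$ on $L_1$ extends to a homotopy from $f$ to $f'$ on $L$, since $L_1$ is a strong deformation retract of $L$. It then extends to a deformation on $M$, which is small on $K$. After shrinking $L$ slightly, $f'$ is holomorphic near $L$ and the strict inequalities persist.
\end{proof}

\section{A Runge theorem for families of proper CMC-1 immersions}\label{sec:Runge}

\begin{proof}[Proof of Theorem \ref{th:Runge}]
Assume that $\varepsilon<1$ and put $\varepsilon_n=2^{-n-1}\varepsilon$. Enlarging $K$, we may assume that it is a domain. If $K=\varnothing$, we make $f$ holomorphic near a small disc in $M\setminus A$ by Lemma \ref{lem:Oka}, extend the values of $\psi$ at one of its points from $Q$ to $P$ by Tietze's theorem, and take this disc as $K$. Lemma \ref{lem:semiglobal}, applied with $\varepsilon_0$, gives a solution $(f^0,\psi^0)$ on a connected domain $M_0\supset K$. Fix the base point $x_0$ in $\mathring K\setminus A$.

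Triangulate $P$. For each simplex take the set of its points all of whose barycentric coordinates in that simplex are at least $1/n$, and let $P'_n$ be the union of these sets. It is a finite disjoint union of compact convex sets. Put
\[
P_0=\varnothing,\qquad P_n=\{p\in P'_n:\dist(p,Q)\ge1/n\}\quad(n\ge1).
\]
The compact sets $P_n$ increase, and their union is $P\setminus Q$.

We shall construct connected domains $M_0\Subset M_1\Subset\cdots$ exhausting $M$, solutions $(f^n,\psi^n)$ on $M_n$, and maps $w^n:P\times bM_n\to\s^3$ such that every $w^n(\cdot,x):P\to\s^3$ is null-homotopic. We start with a constant $w^0$. Writing
\[
\tau_n=\min\big\{n-1,\ \inf\{\tr\varphi_p(q):p\in P,\ q\in\Lambda\setminus M_{n-1}\}\big\},
\]
we require the following for $n\ge1$.
\begin{enumerate}[label=\rm(\alph*$_n$)]
\item $f^n$ arises from $f^{n-1}$ by a deformation which is fixed on $Q$ and $\varepsilon_n$-small on $M_{n-1}$. Moreover, $\dist(\psi^n,\psi^{n-1})<\varepsilon_n$ on $M_{n-1}\setminus E$, and $\psi^n=\psi$ over $Q$.
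\item $\hgot_{w^n}(\psi^n)>n$ on $P_n\times bM_n$.
\item $\tr\psi^n_p\ge\tau_n/16$ on $M_n\setminus(M_{n-1}\cup E)$ for $p\in P_{n-1}$.
\end{enumerate}

Assume that this has been done. By (a$_n$) and the completeness of the metrics on $\Nil$ and $\h^3$, the pairs $(f^n,\psi^n)$ converge to a pair $(\wt f,\wt\psi)$ which is a solution on every $M_n$, and the deformations concatenate to a homotopy from $f$ to $\wt f$ fixed on $Q$. This gives conditions (a), (b), and (c) of the theorem. Also, $\dist(\wt\psi,\psi^n)<1$ on $M_n\setminus E$.

Let $p\notin Q$, so that $p\in P_n$ for all large $n$. By (b$_n$), the preimage under $\wt\psi_p$ of a compact set misses $bM_n$ for all large $n$. By \eqref{eq:regular}, it also misses a punctured neighbourhood of each point of $E$. Its components are therefore compact. If $\varphi$ is proper on $P\times\Lambda$, then $\tau_n\to\infty$, and (c$_n$) shows that the whole preimage is compact. This proves (d).

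It remains to carry out the induction. Assume that the objects with index $n-1$ are given. Choose a connected domain $L$ whose interior contains $M_{n-1}$ and the $n$-th member of a fixed exhaustion of $M$. We first disregard $Q$.

As in the proof of Lemma \ref{lem:semiglobal}, deform $f^{n-1}$ near the points $q\in A\cap L\setminus M_{n-1}$ so as to obtain a solution, denoted by $(f,\psi)$ in this step, on $M_{n-1}\cup V$. Here $V$ is a union of small discs $V_q$. By Lemma \ref{lem:local}, \eqref{eq:regular}, and the definition of $\tau_n$, we can take the discs so small that
\[
\tr\psi>\tau_n/2\quad\text{on }P\times(V\setminus E).
\]

We extend $w=w^{n-1}$ to $P\times bV$. If $\tau_n\le4$, then (c$_n$) is automatic and we extend it by a constant. Otherwise $\psi\ne I$ on $P\times bV$, and the eigenlines for its larger eigenvalue form a complex line bundle. The space $P'_n\times bV$ is homotopy equivalent to a disjoint union of circles. So the bundle has a unit section $w$ over it, and $w$ is null-homotopic as a map to $\s^3$. By the homotopy extension theorem, $w$ extends to a null-homotopic map on $P\times bV$. In this case (b$_{n-1}$) gives
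\begin{equation}\label{eq:mp}
m_p:=\min_{b(M_{n-1}\cup V)}\hgot_w(\psi_p)\ge\tau_n/4\qquad\text{for }p\in P_{n-1}.
\end{equation}
In either case we define $m_p>0$ by this minimum for every $p\in P$.

Choose arcs $\Gamma$ such that $L$ is a regular neighbourhood of the admissible set $S=M_{n-1}\cup V\cup\Gamma$. All the maps $w(\cdot,x)$ are null-homotopic, hence mutually homotopic. So $w$ extends continuously along $\Gamma$, and then to a neighbourhood of $b(M_{n-1}\cup V)\cup\Gamma$. Lemma \ref{lem:arc} gives a solution on $S$ with $\hgot_w(\psi_p)>m_p/2$ on $\Gamma$. Approximate it by Lemma \ref{lem:noncritical}, and let $K_1\subset\mathring L$ be a thin regular neighbourhood of $S$. We can arrange that
\[
\hgot_w(\psi_p)>m_p/2\ \text{ on }\ \overline{K_1\setminus(M_{n-1}\cup V)},\qquad \tr\psi_p>\tau_n/3\ \text{ on }V\setminus E.
\]
Now apply Lemma \ref{lem:collar} to $K_1\subset L$ with $R=n$ and a close enough approximation. Call the resulting domain $M_n$ and the resulting map on its boundary $w^n$. We obtain a solution $(f',\psi')$ on $M_n$ which satisfies the inequality in (b$_n$) for all $p$. It also satisfies (c$_n$), by \eqref{eq:mp}, since $\tr\psi'_p>m_p/4$ on $M_n\setminus(M_{n-1}\cup V)$ and $\tr\psi'_p>\tau_n/4$ on $V\setminus E$. It is joined to $f^{n-1}$ by a deformation $g^t$, $t\in[0,1]$, which is $\delta$-small on $M_{n-1}$ for a number $\delta>0$ as small as we wish.

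Finally we restore the condition over $Q$. Let $\chi:P\to[0,1]$ be continuous, equal to $0$ on $Q$ and to $1$ on $P_n$. The deformation $g_p^{t\chi(p)}$ is fixed on $Q$. It ends at a family which is holomorphic near $M_{n-1}$ and $\delta$-close to $f^{n-1}$ there, and which over $Q\cup P_n$ is a solution on $M_n$. Its periods on $M_{n-1}$ vanish over $Q\cup P_n$. If $\delta$ is small, Lemma \ref{lem:periods} corrects it to a solution on $M_{n-1}$ by a small deformation fixed on $Q\cup P_n$. Lemma \ref{lem:semiglobal}, with $Q\cup P_n$ in place of $Q$, then gives a solution $(f^n,\psi^n)$ on $M_n$ satisfying (a$_n$). It equals $(f',\psi')$ over $P_n$, so (b$_n$) and (c$_n$) hold.
\end{proof}

\section{Completion of the proof of Theorem \ref{th:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check that the constant family $\varphi$ is uniformly regular. A regular end of finite total curvature has a lift $F$ whose two columns are $z^{\lambda}$ and $z^{-\lambda}$ times meromorphic maps, for some $\lambda\in\R$; see \cite[\S2]{UY}. Hence $\xi_\varphi$ is meromorphic, and $\tr\varphi=|F|^2$ is comparable to $|z|^{-\nu}$ for some $\nu\ge0$. If $\nu=0$, then $F$ is bounded and $F'$ is integrable along a radius, which contradicts completeness. So $\nu>0$, and $\xi_\varphi$ has a pole. This defines the function $\nu$ in the theorem.

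Let $\Fscr$ be the space of continuous maps $M\to\Nil$ equal to $f^\varphi$ on $A$. It is nonempty because $\Nil$ is connected. An immersion $\psi\in\Bscr(J)$ determines the map $f_\psi=\xi_\psi/\vartheta_J\in\Fscr$, where $\vartheta_J$ is the $(1,0)$-part of $\vartheta$. This map depends continuously on $\psi\in\Bscr$; near $E$ one uses Cauchy's formula. Conversely, by elliptic regularity the families given by Theorem \ref{th:Runge} are continuous maps into $\Bscr$.

Theorem \ref{th:Runge} with $P$ a point and $Q=K=\varnothing$ shows that $\Bscr_*\to\Jscr$ is surjective. Let $J_{p,t}$, $(p,t)\in[0,1]^n\times[0,1]$, be a family in $\Jscr$, and let $\psi_p\in\Bscr_*$ be a lift of $J_{p,0}$. Apply the theorem to the formal family $f_{p,t}=f_{\psi_p}$, with $Q=[0,1]^n\times\{0\}$ and $K=\varnothing$. This gives a lift of the whole family to $\Bscr_*$, proving (i).

Now fix $J$, and let $P$ be a ball and $Q$ its boundary. Consider a map $P\to\Fscr$ together with a lift of its restriction to $Q$ to $\Bscr(J)$, or to $\Bscr_*(J)$. By Theorem \ref{th:Runge}, the map is homotopic relative to $Q$ to one over which the lift extends. Thus $\Bscr(J)\to\Fscr$ and $\Bscr_*(J)\to\Fscr$ are weak homotopy equivalences, and hence so is $\Bscr_*(J)\hookrightarrow\Bscr(J)$.

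Since $\Nil\cong SO(3)\times\R$, multiplication by the inverse of one fixed element shows that $\Fscr$ is homotopy equivalent to the space of maps $(M,A)\to(SO(3),I)$. Finally, $(M,A)$ has the homotopy type of a graph with a set of marked vertices, and $\pi_1(SO(3))=\Z_2$. So the path components of this space correspond to the elements of $H^1(M,A;\Z_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:imm}]
Let $A=\varnothing$. Every immersion $\psi:M\to\h^3$ induces a complex structure $J_\psi\in\Jscr$, and $f_\psi=\xi_\psi/\vartheta_{J_\psi}$ takes values in $\Nil$. In the same way, a smooth bundle monomorphism $TM\to T\h^3$ amounts to a triple consisting of a complex structure, a map $M\to\h^3$, and a map $M\to\Nil$. By the Smale--Hirsch theorem \cite{Hi}, $\psi\mapsto(J_\psi,f_\psi)$ is therefore a weak homotopy equivalence from the space of immersions to $\Jscr\times\Fscr$. Its restriction to $\Bscr_*$ is a map of Serre fibrations over $\Jscr$ which is a weak equivalence on the fibres, hence a weak equivalence. This proves the first assertion. For the second, apply Theorem \ref{th:Runge} with $P=[0,1]$, $Q=\{0,1\}$, the prescribed path of complex structures, and the path in $\Fscr$ given by the regular homotopy.
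\end{proof}

\begin{remark}\label{rem:ends}
For an integer $m\ge1$ and a number $\mu>0$ with $\mu\ne m$, the null curve
\[
F=\frac1{2\sqrt{m\mu}}\begin{pmatrix}(m+\mu)z^{(m-\mu)/2}&(m-\mu)z^{(m+\mu)/2}\\(m-\mu)z^{-(m+\mu)/2}&(m+\mu)z^{-(m-\mu)/2}\end{pmatrix}
\]
has monodromy in $SU(2)$. The map $\varphi=FF^*$ covers $m$ times an end of a catenoid cousin, so it is a complete regular end of finite total curvature and multiplicity $m$. Let $\psi$ have a contact of high order $k$ with $\varphi$ at the origin. By the proof of Lemma \ref{lem:local}, $\psi$ has a lift $\wt F=FW$ with the same monodromy as $F$ and with $W=I+O(|z|^{k+1-\nu})$. Its columns are powers of $z$ times meromorphic maps, and the entries of $\wt F^{-1}d\wt F$ and $F^{-1}dF$ have the same leading terms. So the end of $\psi$ is also complete, regular, of finite total curvature, and of multiplicity $m$ \cite[\S5]{UY}.

For $m=1$ the end is embedded \cite[Theorem 5.2]{UY} and $\xi_\psi$ has a double pole. By Bohle and Peters \cite{BP}, an end is smooth exactly when it has a meromorphic lift and $\xi_\psi$ has a double pole. Our end is therefore smooth for $\mu=3$ and not smooth for $\mu=1/2$. Taking these models at the points of $E$ in Theorem \ref{th:main} gives \cite[Theorem 1.1]{ACH} for all multiplicities, with either kind of embedded end.
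\end{remark}

\end{document}
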